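\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
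\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bO}{\mathbb O}
\newcommand{\dif}{\mathrm d}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Irregular Hodge numbers of rigid isoclinic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the irregular Hodge filtration of every cohomologically rigid $G$-connection on $\PP^1\setminus\{0,\infty\}$ that is isoclinic of elliptic slope $d/m$ at $\infty$ and regular singular with real exponents at $0$. For unipotent monodromy, the Hodge numbers are given by the Kac coordinates of $\rho/m$, divided by $d$. This extends the theorem of Qin, Sevenheck and Spacek on Frenkel--Gross connections, and answers their question about Airy connections.
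\end{abstract}

\tableofcontents

\section{Introduction}

A connection with an irregular singularity underlies no variation of Hodge structure, but it may carry an irregular Hodge filtration, indexed by real numbers. The notion goes back to Deligne. By work of Sabbah \cite{Sab} and Mochizuki \cite{MocR}, the filtration exists on any $\cD$-module that underlies a rescalable integrable mixed twistor $\cD$-module. A basic example is the Airy equation $\partial_t^n-t$, for which the jumps are, up to a shift, the numbers $i/(n+1)$ with $1\le i\le n$.

Let $G$ be an almost simple complex group with Coxeter number $h$, and let $\rho$ be the half sum of its positive coroots. Qin, Sevenheck and Spacek proved that the irregular Hodge numbers of the Frenkel--Gross connection \cite{FG}, which has slope $1/h$, are given by $\rho$ \cite[Thm.~1.1]{QSS}. They also conjectured a formula for its twistor $\cR$-module and asked what happens for Airy $G$-connections \cite[Conj.~6.2, Rem.~6.3]{QSS}. Their argument relies on the principal unipotent monodromy at $0$, so it does not apply to the latter.

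In this paper we consider all cohomologically rigid connections that are regular singular at $0$ and \emph{isoclinic of elliptic slope} at $\infty$. The last condition means that the leading term at $\infty$ is regular semisimple, and that the slope $\nu=d/m$, in lowest terms, has as denominator the order of a regular elliptic element of the Weyl group $W$. The lower order terms are arbitrary. This class contains the Frenkel--Gross connection, the rigid $\theta$-connections of inner stable gradings \cite{Chen}, the rigid Coxeter connections \cite{KS}, the Airy connections \cite{JKY}, and the further examples of Jakob and Yun \cite{JY}.

Let $x_m$ be the point of the closed fundamental alcove $\cA$ that is conjugate to $\rho/m$ under the affine Weyl group, and put $\lambda_m=mx_m$. The values of the simple roots on $\lambda_m$ are the Kac coordinates tabulated in \cite{RLYG}, and $\lambda_h=\rho$.

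\begin{theorem}\label{thm:main}
Let $\nabla$ be a cohomologically rigid $G$-connection on $\Gm$ that is isoclinic of elliptic slope $\nu=d/m$ at $\infty$ and regular singular at $0$. Assume that the eigenvalues of its monodromy have modulus one.
\begin{enumerate}
\item The connection $\nabla$ underlies a unique tensor functor $\nabla^{\mathrm H}$ from $\mathrm{Rep}(G)$ to rescalable integrable pure twistor $\cD$-modules of weight $0$. There are a real cocharacter $\mu$ and a trivialization of the $G$-bundle such that, for every representation $V$,
\[
F^p_{\mathrm{irr}}\nabla(V)=\cO_{\Gm}\otimes\bigoplus_{p'\ge p}\ker\bigl(\mu-p'\colon V\to V\bigr).
\]
Intrinsically, $F^p_{\mathrm{irr}}$ is the part of slope $\ge\nu p$ in the Harder--Narasimhan filtration of the Deligne--Malgrange parabolic bundle of $\nabla(V)$.
\item If the monodromy is unipotent up to the center, then $\mu$ is conjugate to $\lambda_m/d$.
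\item If $m=h$ and the semisimple part of the monodromy is conjugate to $\exp(2\pi i\eta)$ with $\eta\in\cA$, then $\mu$ is conjugate to $(\rho-h\eta)/d$.
\item In all cases, the conjugacy class of $\mu$ depends only on $\nu$ and on the conjugacy class of the monodromy. It is given by the rule of Theorem~\ref{thm:general}, which involves only the root system.
\end{enumerate}
\end{theorem}

For $\nu=1/h$, part (2) is the formula of \cite{QSS}. For Airy connections it gives $\mu=\rho/(h+1)$. We also identify the $\cR$-module of $\nabla^{\mathrm H}$ (Theorem~\ref{thm:R}); the conjecture of \cite{QSS} is a special case. The assumption on the eigenvalues is necessary for $\nabla^{\mathrm H}$ to exist (Section~\ref{sec:recall}), and the Harder--Narasimhan description is false without ellipticity (Remark~\ref{rem:limits}).

\paragraph{Earlier work.}
For irreducible connections that are rigid as $\mathrm{GL}_n$-connections and have real exponents, the filtration exists by \cite[Thm.~0.7]{Sab}. The connections $\nabla(V)$ are usually not of this kind. Irregular Hodge numbers are known for hypergeometric connections \cite{CDS,SY19} and for some rigid $G_2$-connections \cite{JR}. In particular, part (3) for $\mathrm{SL}_n$ and $d=1$ is due to Casta\~no Dom\'inguez and Sevenheck. Sabbah and Yu \cite{SY15} described irregular Hodge filtrations as Harder--Narasimhan filtrations on a different projective line, that of the rescaling parameter. On the arithmetic side, Xu and Yi \cite{XY} constructed Frobenius structures on $\theta$-connections and Airy connections.

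\paragraph{Idea of the proof of Theorem~\ref{thm:main}.}
We use parahoric structures at $0$ and $\infty$, as in \cite{BBAMY,JY}, to write $\nabla=\dif+(y+\Psi)\,\dif t/t$. Here $\Psi$ is bounded below for the grading of the loop algebra by a point $y$ of the apartment, and bounded above for the grading by a second point $x$. By rigidity, multiplying $\Psi$ by a scalar $\tau$ is an isomonodromic deformation. An adaptation of Simpson's argument for rigid local systems \cite[\S4]{Sim} shows that the harmonic bundle of this family is homogeneous in $\tau$. Ellipticity then determines its $\cR$-module, and we read off $\mu=(y-x)/\nu$.

It remains to find the relative position of $x$ and $y$. Rigidity forces the whole positive part of the centralizer of the leading term to be integral at $0$. This is the condition defining Yun's \emph{skeleton} of an affine Springer fiber, which he studied for classical groups by means of lattices \cite[\S7]{Yun}. For unipotent monodromy we show in all types that it determines the length of $y-x$, by a trace identity suggested by the twisted constructions of the basic representation in \cite{KP}. For general monodromy we use Hessenberg varieties \cite{GKM,OY} and a multiplicity one property of Springer representations in a module over the Cherednik algebra. The link between such multiplicities and isoclinic connections is due to Jakob and Yun \cite{JY}.

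\paragraph{Plan of the paper.}
Section~\ref{sec:conn} contains the normal form and the isomonodromic family. We prove part (1) of Theorem~\ref{thm:main} in Section~\ref{sec:filt} and parts (2)--(4) in Section~\ref{sec:numbers}. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:R} returns to the questions of \cite{QSS}.

\paragraph{Simple groups.}
Every $G$-bundle on $\Gm$ is trivial, so every $G$-connection lifts to the universal cover of $G$. We therefore assume that $G$ is simply connected. We fix a maximal torus $T$, with root system $\Phi$, and a system of positive roots. We put $\fa=X_*(T)\otimes\mathbb R\subset\g$ and $\Waff=X_*(T)\rtimes W$. A conjugacy class that meets a compact subgroup contains $\exp(2\pi i\eta)$ for exactly one $\eta\in\cA$. The Killing form is denoted by $(\ ,\ )$.

\section{Isoclinic connections}\label{sec:conn}

In this section we put the connections of Theorem~\ref{thm:main} into a normal form and draw the algebraic consequences of rigidity.

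\subsection{Definition of isoclinic connections}

Put $L=\g[t^{\pm1}]$, $K=\C(\!(t^{-1})\!)$ and $\hL=\g\otimes K$. We identify a connection with the operator $\nabla_{t\partial_t}$. For $x\in\fa$ let $\delta_x=t\partial_t+x$, and let $L_{x,r}$ be the eigenspace of $\delta_x$ on $L$ for the eigenvalue $r$. Thus $\g_\alpha t^n$ has $x$-degree $\alpha(x)+n$. The symbols $L_{x,\ge r}$, $\hL_{x,\le r}$ and so on have the obvious meaning. Let $P_y\subset G(\C(\!(t)\!))$ and $P^\infty_x\subset G(K)$ be the parahoric subgroups attached to $L_{y,\ge0}$ and $\hL_{x,\le0}$. They act on connections by gauge transformations.

A connection is \emph{isoclinic of slope $\nu=d/m>0$} at $\infty$ if, after ramification and a formal gauge transformation, it equals $t\partial_t+Xt^\nu$ plus terms of lower order, with $X$ regular semisimple. Then $m$ is the order of a regular element of $W$. The slope is \emph{elliptic} if this element fixes no nonzero vector, and we assume this from now on.

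We recall some facts from \cite{RLYG} and \cite[\S2]{JY}. The regular elements of order $m$ are conjugate in $W$, and all their lifts to $G$ are conjugate to $\exp(2\pi ix_m)$. For $x\in\Waff x_m$, the space $L_{x,\nu}$ contains regular semisimple elements. Let $\psi$ be one, and let $\fz=\bigoplus\fz_r$ be its centralizer in $L$, graded by $x$. The centralizer $\fh$ of $\psi(1)$ in $\g$ is a Cartan subalgebra, on which $\exp(2\pi ix)$ acts as a regular element of order $m$. Evaluation at $t=1$ identifies $\fz_r$ with the eigenspace in $\fh$ for $\exp(2\pi ir)$. Consequently, for $r\in\frac1m\Z$,
\begin{equation}\label{eq:z}
L=\fz\oplus\fz^\perp,\quad \fz_0=0,\quad \fz_{1/m}\ne0,\quad
\ad\psi\colon\fz^\perp_r\xrightarrow{\sim}\fz^\perp_{r+\nu},\quad \dim\fz^\perp_r=|\Phi|/m.
\end{equation}
Every isoclinic connection of slope $\nu$ is isomorphic over $K$ to one of the form
\begin{equation}\label{eq:formal}
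\delta_x+Q,\qquad Q=\sum_{0<r\le\nu}Q_r,\quad Q_r\in\fz_r,\quad Q_\nu=\psi.
\end{equation}
The ramified gauge transformation $t^x$ turns this into $\dif+\dif q$, where $q=\sum_r Q_r(1)t^r/r$. The isomorphism class over $K$ depends only on the conjugacy class of the \emph{irregular type} $q$.

\subsection{Models}

\begin{definition}
A \emph{model} is a triple $(x,y,\Psi)$ with $x\in\Waff x_m$, $y\in\fa$ and $\Psi\in L_{y,\ge0}\cap L_{x,\le\nu}$, such that the component $\psi$ of $\Psi$ in $L_{x,\nu}$ is regular semisimple and the component $e$ of $\Psi$ in $L_{y,0}$ is nilpotent. Its connection is $\delta_y+\Psi$.
\end{definition}

Given a model, we write
\[
\fp=L_{y,\ge0},\qquad \fp^+=L_{y,>0},\qquad \fl=L_{y,0},\qquad D=\delta_y+\ad\Psi,\qquad \mu=(y-x)/\nu.
\]
Evaluation at $t=1$ identifies $\fl$ with the centralizer of $\exp(2\pi iy)$ in $\g$. Let $\bO\subset\fl$ be the orbit of $e$. The gradings by $x$ and $y$ commute, and
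\begin{equation}\label{eq:weights}
\ad\mu\ \text{ acts on }\ L_{y,a}\cap L_{x,r}\ \text{ by }\ (a-r)/\nu.
\end{equation}
In particular, the component $e_0$ of $\psi$ in $\fl$ has $\mu$-weight $-1$. Hence it is nilpotent, and $(x,y,\psi)$ is also a model.

\begin{lemma}\label{lem:local}
Let $(x,y,\Psi)$ be a model.
\begin{enumerate}
\item The connection $\delta_y+\Psi$ lies in $P_y\cdot(\delta_y+e)$. It is regular singular at $0$, with monodromy conjugate to $\exp(-2\pi i(y+e(1)))$.
\item There is $Q$ as in \eqref{eq:formal} such that $\delta_y+\tau\Psi+\hL_{x,\le0}\subset P^\infty_x\cdot(\delta_x+\tau Q)$ for all $\tau\in\C^*$. For $\delta_y+\tau\Psi$, the gauge transformation can be taken with coefficients in $\C[\tau^{\pm1}]$.
\item The operator $D$ is bijective on $\hL$, and $D^{-1}$ preserves each $\hL_{x,\le r}$. In particular, the automorphism group of the connection is finite.
\item The element $\Psi$ lies in no proper parabolic $K$-subalgebra of $\hL$. The differential Galois group of $\delta_y+\Psi$ lies in no proper parabolic subgroup of $G$.
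\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $\delta_y+\ad e$ is invertible on $L_{y,a}$ for $a>0$, so the terms of positive $y$-degree can be removed one after another.

(2) By \eqref{eq:z} and successive approximation, an element of $\exp\hL_{x,<0}$ conjugates $\Psi$ into the completion of $\fz$. Let $Q$ be the part of positive degree of the result. The same element transforms $\delta_y+\tau\Psi+\hL_{x,\le0}$ into $\delta_x+\tau Q+\hL_{x,\le0}$. The terms in $\fz^\perp$ are removed by gauge transformations of degree $\le-\nu$, using $\tau\ad\psi$. The remaining terms lie in $\fz_r$ with $r<0$, and are removed using $\delta_x$.

(3) By (2) we may replace $D$ by $\delta_x+\ad Q$. This operator acts on $\fz_r$ by $r\ne0$. On $\fz^\perp$ it has the invertible leading term $\ad\psi$.

(4) By the proof of (2), $\Psi$ is regular semisimple and its centralizer is conjugate to that of $\psi$. This torus is anisotropic over $K$, by ellipticity, so it lies in no proper parabolic $K$-subgroup. This gives the first claim. The local Galois group of \eqref{eq:formal} contains a torus with centralizer $\exp\fh$, together with a lift of an elliptic element of the Weyl group of $\fh$. This gives the second.
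\end{proof}

\begin{lemma}\label{lem:model}
Let $\nabla$ be a connection on $\Gm$ with formal types $\delta_y+e$ at $0$ and $\delta_{x'}+Q'$ at $\infty$, where $e\in L_{y,0}$ is nilpotent and $(x',Q')$ is as in \eqref{eq:formal}. Then there is $\tilde w\in\Waff$ such that, with $(x,Q)=\tilde w^{-1}(x',Q')$ and in a suitable trivialization,
\[
\nabla\in P_y\cdot(\delta_y+e)\qquad\text{and}\qquad \nabla\in P^\infty_x\cdot(\delta_x+Q).
\]
In this trivialization, $\nabla$ is the connection of a model $(x,y,\Psi)$.
\end{lemma}

\begin{proof}
We fix lifts of the elements of $\Waff$ to $G[t^{\pm1}]$. Since $G(\C(\!(t)\!))=P_y\cdot G[t^{\pm1}]$, we can achieve the first condition. The trivialization can still be changed by $P_y\cap G[t^{\pm1}]$. The second condition then follows from the Birkhoff decomposition $G(K)=\bigcup_{\tilde w}P^\infty_{x'}\,\tilde w\,(P_y\cap G[t^{\pm1}])$. Finally, $P_y$ preserves the completion of $\delta_y+L_{y,\ge0}$, and $P^\infty_x$ preserves $\delta_x+\hL_{x,\le\nu}$. Both groups act on the extreme components by conjugation.
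\end{proof}

A regular singular formal connection is determined by its monodromy. If the eigenvalues have modulus one, it is therefore of the form $\delta_y+e$ with $y\in\fa$. So every connection in Theorem~\ref{thm:main} has a model.

\subsection{Rigidity}

The adjoint connection of a model has irregularity $\nu|\Phi|$ and has no formal horizontal section at $\infty$. By the Euler characteristic formula (see \cite{FG}), we have $\dim L/DL=\nu|\Phi|$, and the middle extension to $\PP^1$ has first cohomology of dimension $\nu|\Phi|-\dim\fl^e$. Here $\fl^e$ is the centralizer of $e$. So cohomological rigidity means that
\begin{equation}\label{eq:rigid}
\dim\fl^e=\nu|\Phi|.
\end{equation}
In this case we call the model \emph{rigid}.

\begin{lemma}\label{lem:image}
For a rigid model, $D\fp=[e,\fl]\oplus\fp^+$.
\end{lemma}

\begin{proof}
The operator $D$ is invertible on the finite dimensional spaces $L_{y,\ge a}/\fp$ for $a<0$, hence on $L/\fp$. So $\fp/D\fp\cong L/DL$. This space surjects onto $\fl/[e,\fl]$, which has the same dimension by \eqref{eq:rigid}.
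\end{proof}

\begin{lemma}\label{lem:finite}
Up to isomorphism, there are finitely many rigid connections with given formal types as in Lemma~\ref{lem:model}.
\end{lemma}

\begin{proof}
Take a model as in Lemma~\ref{lem:model}, and choose simple roots for which $\mu$ is dominant. By \eqref{eq:weights}, all $\mu$-weights of $\Psi$ are $\ge-1$. If a simple root took a value $>1$ on $\mu$, then $\Psi$ would lie in the corresponding maximal parabolic subalgebra, contrary to Lemma~\ref{lem:local}(4). So $\mu$ is bounded, and only finitely many $\tilde w$ occur.

Fix $\tilde w$. Let $Z$ be the set of $\Psi\in\fp\cap L_{x,\le\nu}$ whose component in $\fl$ lies in $\bO$ and for which $\delta_y+\Psi\in P^\infty_x\cdot(\delta_x+Q)$. By Lemma~\ref{lem:local}(2), the last condition says that $\Psi$ maps to a given orbit in the finite dimensional space $\hL_{x,\le\nu}/\hL_{x,\le0}$. So $Z$ is a variety. By Lemmas~\ref{lem:image} and~\ref{lem:local}(3), its tangent space at $\Psi$ is contained in
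\[
D\fp\cap D\hL_{x,\le0}=D(\fp\cap L_{x,\le0}).
\]
This is the tangent space to the orbit of the algebraic group $P_y\cap P^\infty_x\subset G[t^{\pm1}]$. Hence all orbits in $Z$ are open, and there are finitely many.
\end{proof}

\subsection{Homogeneity properties}

Let $Y=\Gm\times\Gm$, with coordinates $(\tau,t)$.

\begin{proposition}\label{prop:family}
For a rigid model there is a unique $B(\tau)=\sum_nB_n\tau^n\in\fp[\tau^{\pm1}]$ such that
\[
\widetilde\nabla=\dif+(y+\tau\Psi)\frac{\dif t}t+B(\tau)\frac{\dif\tau}\tau
\]
is a flat connection on $Y$. It satisfies
\begin{equation}\label{eq:B}
B(\tau)-\mu-\tau\psi/\nu\ \in\ \bigoplus_n\tau^nL_{x,<n\nu},
\end{equation}
and the left side vanishes if $\Psi=\psi$. The connection $\widetilde\nabla$ is regular singular along $t=0$. Along $t=\infty$ it is formally isomorphic, after ramification, to $\dif+\dif(\tau q)$.
\end{proposition}

\begin{proof}
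Flatness means $D_\tau B=\tau\Psi$, where $D_\tau=\delta_y+\tau\ad\Psi$. For each $\tau\ne0$ the model $(x,y,\tau\Psi)$ is rigid, and $e\in[e,\fl]$ by the Jacobson--Morozov theorem. By Lemmas~\ref{lem:image} and~\ref{lem:local}(3) there is a unique solution, and it lies in the finite dimensional space $\fp\cap L_{x,\le\nu}$. By Cramer's rule it is a regular function of $\tau$.

Give $\tau^nL_{x,r}$ the degree $r-n\nu$. Then $D_\tau$ and $\tau\Psi$ have degree $\le0$, and their parts of degree $0$ are $\delta_y+\tau\ad\psi$ and $\tau\psi$. The operator $\delta_y+\tau\ad\psi$ is injective by Lemma~\ref{lem:local}(3). Since $\delta_y\psi=\nu\psi+\nu[\mu,\psi]$, it sends $\mu+\tau\psi/\nu$ to $\tau\psi$. So $\mu+\tau\psi/\nu$ is the term of highest degree of $B$, which proves \eqref{eq:B} and the claim after it.

Regularity along $t=0$ holds because the connection matrices lie in $\fp$. In the formal gauge of Lemma~\ref{lem:local}(2), the flatness equation becomes $(\delta_x+\tau\ad Q)B'=\tau Q$. Its only solution is $B'=\tau\sum Q_r/r$, which gives the last assertion.
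\end{proof}

\section{The irregular Hodge filtration of rigid isoclinic connections}\label{sec:filt}

We fix a rigid model $(x,y,\Psi)$ with connection $\nabla$, and prove Theorem~\ref{thm:main}(1).

\subsection{Recollections on rescalable integrable twistor \texorpdfstring{$\cD$}{D}-modules}\label{sec:recall}

Twistor modules are algebraic and have complex coefficients; no real structure is part of the data. Pure ones are assumed polarizable. The twistor parameter is $z$. A wild harmonic bundle, with unitary connection $\nabla^{\mathrm u}$ and Higgs field $\theta$, defines a pure twistor module of weight $0$. Its $\cR$-module is the family
\[
\nabla^z=\nabla^{\mathrm u}+z^{-1}\theta+z\theta^\dagger,
\]
with the canonical meromorphic prolongation denoted $\mathcal{QE}$ in \cite{MocW}. On a suitable compactification this is a locally free meromorphic bundle. We use the following results of Mochizuki.

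\begin{enumerate}
\item[(M1)] A semisimple algebraic flat bundle on a smooth quasi-projective variety is the fiber at $z=1$ of a wild harmonic bundle whose parabolic structure at $z=1$ is the Deligne--Malgrange one. We call its metric \emph{adapted}. It is unique up to automorphisms of the flat bundle. The resulting twistor module is functorial and compatible with tensor operations \cite[Thms.~1.4.4, 16.1.1]{MocW}.

\item[(M2)] Near a smooth boundary point at which the flat bundle is good, the prolongation is good and commutes with restriction to transversal curves. The irregular values of $\nabla^z$ are those of $\nabla^1$ divided by $z$. The eigenvalues of the formal monodromy of $\nabla^z$ are $\exp 2\pi i(a-\sigma/z+\bar\sigma z)$, where $a$ is real and $\sigma$ is an eigenvalue of the residue of $\theta$. The metric is adapted exactly when all $\sigma$ are imaginary. If all $\sigma$ vanish, the Jordan form of the formal monodromy is independent of $z\ne0$ \cite{MocW}.

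\item[(M3)] Suppose that a circle acts algebraically on the variety, and that the action lifts to the harmonic bundle, preserves the metric and $\nabla^{\mathrm u}$, and multiplies $\theta$ by a nontrivial character. Let it act on $z$ by the same character. Then the twistor module is integrable, and covariant differentiation along the orbits is the Lie derivative. See \cite[\S3]{MocT} and \cite[\S1.2.3]{MocG}, and \cite[\S7.2]{MocP}, \cite{MocM} for the prolongation.

\item[(M4)] Let $S$ be a simply connected complex manifold. For a good meromorphic flat bundle on $S\times\PP^1$ with poles along $S\times\{0,\infty\}$, a horizontal meromorphic section on one fiber extends uniquely to $S\times\PP^1$. This is the local constancy of Stokes structures \cite[Ch.~4]{MocW}.
\end{enumerate}

By (M2), all $\sigma$ vanish if and only if the metric is adapted and the eigenvalues at $z=1$ have modulus one. This is always so for an integrable twistor module, because its formal monodromy does not depend on $z$.

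Let $\cM$ be the $\cR$-module of an integrable twistor module on $X$, and let ${}^\tau\cM$ be its pull-back by $(z,\tau)\mapsto z/\tau$. The twistor module is \emph{rescalable} (at both $0$ and $\infty$) if ${}^\tau\cM$ underlies an algebraic integrable twistor module on $\Gm\times X$. Then ${}^\tau\cM$, localized along $\tau=0$, has a decreasing Kashiwara--Malgrange filtration $\cV^\beta$. We index it so that $z\nabla_{\tau\partial_\tau}-\beta z$ is nilpotent on $\mathrm{gr}^\beta_{\cV}$. The \emph{irregular Hodge filtration} on the fiber of $\cM$ at $z=1$ is defined by
\begin{equation}\label{eq:Firr}
\cV^\beta|_{\tau=z}=\bigoplus_{n\in\Z}z^nF^{\beta-n}_{\mathrm{irr}},
\end{equation}
see \cite{Sab} and \cite[\S1.4]{MocR}. Here and below we omit analytification from the notation. With this indexing the trivial object has its jump at $0$.

\subsection{Integrable twistor \texorpdfstring{$\cD$}{D}-modules attached to \texorpdfstring{$\widetilde\nabla(V)$}{the family}}

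By Lemma~\ref{lem:local}(4), the differential Galois group $\Gamma$ of $\widetilde\nabla$ lies in no proper parabolic subgroup of $G$. So it is reductive, and (M1) applies to all $\widetilde\nabla(V)$. We denote the resulting $\cR$-modules on $Y$ by $\cN(V)$. By Proposition~\ref{prop:family}, $\widetilde\nabla(V)$ is good along $\C^*\times\{0,\infty\}$, and all $\sigma$ vanish there.

\begin{lemma}\label{lem:metric}
The $G$-bundle of $\widetilde\nabla$ has a reduction to a maximal compact subgroup which induces adapted harmonic metrics on all $\widetilde\nabla(V)$. On each curve $\{\tau\}\times\Gm$ there is only one such reduction.
\end{lemma}

\begin{proof}
Let $V$ be faithful, choose an adapted metric $\kappa$, and fix a base point. In every tensor construction, the orthogonal complement of a subconnection is a subconnection, by (M1). So $\Gamma$ is stable under taking $\kappa$-adjoints, and its unitary part is Zariski dense in it. Choose a maximal compact subgroup $G_c\subset G$ containing this unitary part. A $G_c$-invariant metric on the fiber differs from $\kappa$ by an operator that commutes with $\Gamma$. Hence it extends to an adapted harmonic metric. The forms $\theta$ and $\theta^\dagger$ are functorial and compatible with tensor products, so they take values in the adjoint bundle. Thus $\nabla^{\mathrm u}$ is a $G$-connection, and its parallel transport gives the reduction.

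On a curve, the metrics of two reductions differ by a positive automorphism of the flat bundle, by (M1). Its logarithm is a horizontal section of the adjoint connection, and vanishes by Lemma~\ref{lem:local}(3).
\end{proof}

Let $\cH$ be this harmonic $G$-bundle. For $c\in S^1$, let $\cH_c$ be its pull-back by $\tau\mapsto c\tau$, with the Higgs field divided by $c$.

\begin{proposition}\label{prop:circle}
For some $n\ge1$, the action $b\cdot\tau=b^n\tau$ of $S^1$ on $Y$ lifts to $\cH$, in such a way that it preserves the reduction and $\nabla^{\mathrm u}$ and multiplies $\theta$ by $b^n$.
\end{proposition}

\begin{proof}
The flat connection of $\cH_c$ is the pull-back of $\nabla^c$. By (M2), in every representation it has the same irregular values along $t=\infty$ as $\widetilde\nabla$, and its monodromy around $t=0$ has the same Jordan form. Homomorphisms from a torus to $G$, and semisimple elements of $G$, are determined up to conjugacy by their characters. So the restriction to $\tau=1$ has irregular type $q$, and its monodromy has the same semisimple part as that of $\nabla$. It satisfies \eqref{eq:rigid}, as one sees in the adjoint representation. By Lemma~\ref{lem:finite}, these restrictions fall into finitely many isomorphism classes.

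If two restrictions are isomorphic, then by (M4) the two meromorphic connections on $\C^*\times\PP^1$ are isomorphic locally over $\C^*$. The local automorphisms form a local system of finite groups on $\C^*$, so there are finitely many twisted forms. Hence the connections on $\C^*\times\PP^1$ also fall into finitely many classes. By (M2), the metric of $\cH_c$ is adapted on each curve $\{\tau\}\times\Gm$. By the uniqueness argument of Lemma~\ref{lem:metric}, any isomorphism of the connections therefore respects the reductions.

Thus there are finitely many isomorphism classes among the $\cH_c$. The subgroup of those $c$ with $\cH_c\cong\cH$ has finite index in $S^1$. Since $S^1$ is divisible, it is all of $S^1$.

The pairs consisting of $c$ and an isomorphism $\cH_c\cong\cH$ form a group. Such an isomorphism preserves $\nabla^{\mathrm u}$, so it is determined by the image of one point of the $G_c$-bundle, and the group is compact. It maps onto $S^1$ with finite kernel. Its identity component is therefore a circle covering $S^1$, and we let $n$ be the degree.
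\end{proof}

By (M3), the twistor modules with $\cR$-modules $\cN(V)$ are integrable, compatibly with morphisms and tensor products.

\subsection{The underlying \texorpdfstring{$\cR$}{R}-module}

Let $\cM(V)=V\otimes\C[z,t^{\pm1}]$, with the flat meromorphic connection
\begin{equation}\label{eq:R}
\dif+\Bigl(y+\frac\Psi z\Bigr)\frac{\dif t}t-B(1/z)\frac{\dif z}z .
\end{equation}
Over $z\ne0$, the module ${}^\tau\cM(V)=V\otimes\C[z,\tau^{\pm1},t^{\pm1}]$ is the pull-back of $\widetilde\nabla(V)$ by $(z,\tau,t)\mapsto(\tau/z,t)$.

\begin{theorem}\label{thm:R}
There is an isomorphism of tensor functors ${}^\tau\cM\cong\cN$. Hence $\cM(V)$ is the $\cR$-module of a rescalable integrable pure twistor module $\nabla^{\mathrm H}(V)$ of weight $0$, and $\nabla^{\mathrm H}$ is a tensor functor lifting $\nabla$.
\end{theorem}

\begin{proof}
Put $z=u^n$. The circle acts on the pull-back of $\cN$ to $\C_u\times Y$, and over $u\ne0$ it acts by parallel transport. So the monodromy along its orbits is trivial. The identity at $u=1$ therefore extends to a horizontal tensor isomorphism
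\[
g\colon{}^\tau\cM\to\cN\qquad\text{over }\C^*_u\times Y .
\]
For $|u|=1$, the map $g$ is given by the circle action. Since the prolongation is canonical, $g$ is then meromorphic along the boundary of $Y$. Apply the identity theorem in $u$ to the Laurent coefficients of $g$ along a boundary component. It shows that $g$ is meromorphic along the boundary for all $u\ne0$, with pole order bounded locally on $\C_u$, including near $u=0$. It remains to show that $g$ extends to an isomorphism across $u=0$ and depends only on $z$. For this we may fix $\tau$.

\emph{Step 1: $g$ is meromorphic at $u=0$.} Let $V$ be faithful. Then $G$ is the stabilizer of finitely many elements of tensor powers of $V$, among which we include a volume element. By functoriality, they define sections of the tensor powers of $\cN(V)$. Over a small disc $\Delta\ni0$, the maps $V\to\cN(V)$ with poles of bounded order at $t=0,\infty$ form a vector bundle of finite rank, if the bound is large. Consider those that commute with $z\nabla_{t\partial_t}$ and respect the chosen tensors. They are the solutions of polynomial equations whose coefficients are holomorphic on $\Delta$. For $u\ne0$, the solutions form a torsor under the automorphism group of $\delta_y+(\tau/z)\Psi$, which is finite. So the graph of $g$ lies on an analytic curve in the projective completion of the bundle, and $g$ is meromorphic.

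\emph{Step 2: $g$ is an isomorphism at $u=0$.} Complete at $u=0$ and $t=\infty$. By Step 1, $g^{-1}\cN(V)$ gives a $K[\![u]\!]$-lattice $\Lambda_V$ in $V\otimes K(\!(u)\!)$. Filter $V\otimes K$ by the reductions modulo $u$ of the modules
\[
u^j\Lambda_V\cap(V\otimes K[\![u]\!]),\qquad j\in\Z.
\]
This filtration is functorial in $V$, and compatible with tensor products by the theory of elementary divisors. So it is defined by a cocharacter of $G$ over $K$ \cite[IV.2]{SR}. Both lattices are stable under $z\nabla_{t\partial_t}=u^n\delta_y+\tau\Psi$. Hence $\Psi$ preserves the filtration, that is, it lies in the parabolic subalgebra of the cocharacter. By Lemma~\ref{lem:local}(4), the cocharacter is trivial. So the two lattices coincide, and neither $g$ nor $g^{-1}$ has a pole along $u=0$.

\emph{Step 3: $g$ depends only on $z$.} The map $g(u)^{-1}g(\exp(2\pi i/n)u)$ is holomorphic in $u$, and is the identity at $u=0$. For $u\ne0$ it is an automorphism of $\delta_y+(\tau/z)\Psi$, so it has finite order. By continuity its eigenvalues are all $1$, and it is the identity.

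This proves ${}^\tau\cM\cong\cN$. We define $\nabla^{\mathrm H}(V)$ by restricting the twistor module on $Y$ to $\tau=1$. It is rescalable by definition.
\end{proof}

\subsection{The irregular Hodge filtration of \texorpdfstring{$\nabla(V)$}{the connection}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Existence is Theorem~\ref{thm:R}. For uniqueness, the metrics of any other lift are adapted, as noted after (M4). By (M1) the underlying functors to twistor modules agree. The two operators $z^2\nabla_{\partial_z}$ then differ by a tensor derivation that commutes with $z\nabla_{\partial_t}$. For each $z\ne0$ this is a horizontal section of the adjoint connection, so it vanishes by Lemma~\ref{lem:local}(3).

Let $V(p)$ be the eigenspace of $\mu$ in $V$ for the eigenvalue $p$, and put
\[
\cV^\beta=\bigoplus_{n+p\ge\beta}\tau^nV(p)\otimes\C[z,t^{\pm1}]\ \subset\ {}^\tau\cM(V).
\]
These modules are finitely generated over $\C[z,\tau,t^{\pm1}]$ and satisfy $\tau\cV^\beta=\cV^{\beta+1}$, and their graded pieces have no $\C[z]$-torsion. They are stable under $z\nabla_{t\partial_t}=z\delta_y+\tau\Psi$, because the $\mu$-weights of $\Psi$ are $\ge-1$. Next consider
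\[
z\nabla_{\tau\partial_\tau}=z\tau\partial_\tau+\sum_nz^{1-n}\tau^nB_n .
\]
It preserves ${}^\tau\cM(V)$ by Theorem~\ref{thm:R}, so $B_n=0$ for $n\ge2$. By \eqref{eq:B}, $B_n$ lies in $\fp\cap L_{x,\le n\nu}$. By \eqref{eq:weights} its $\mu$-weights are $\ge-n$, and its part of weight $-n$ is its component in $\fl\cap L_{x,n\nu}$. So $z\nabla_{\tau\partial_\tau}$ preserves $\cV^\beta$, and by \eqref{eq:B} it acts on $\mathrm{gr}^\beta_{\cV}$ as
\[
z(\tau\partial_\tau+\mu)+\tau e_0/\nu=\beta z+\tau e_0/\nu .
\]
Since $e_0$ is nilpotent, $\cV^\bullet$ is the Kashiwara--Malgrange filtration. Now \eqref{eq:Firr} gives $F^p_{\mathrm{irr}}=\cO_{\Gm}\otimes\bigoplus_{p'\ge p}V(p')$.

Finally, Lemma~\ref{lem:local}(1) and (2) show that the Deligne--Malgrange filtrations at $0$ and $\infty$ are the filtrations by the eigenvalues of $\delta_y$ and of $-\delta_x$. A weight vector of weight $\omega$ thus has order $\omega(y)$ at $0$ and order $-\omega(x)$ at $\infty$. So a weight basis splits the parabolic bundle into line bundles of parabolic degrees $\omega(y-x)=\nu\,\omega(\mu)$. The last assertion follows.
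\end{proof}

\section{The irregular Hodge numbers of rigid isoclinic connections}\label{sec:numbers}

We now compute $\mu=(y-x)/\nu$ from the slope and the monodromy.

\subsection{Integrality of the centralizer}

\begin{proposition}\label{prop:ineq}
Let $x\in\Waff x_m$ and $y\in\fa$. Let $\psi\in L_{x,\nu}\cap\fp$ be regular semisimple, with component $e_0$ in $\fl$. Then $\fz\cap\fp$ has finite codimension $c$ in $\fz_{>0}$, and
\[
\dim\fl^{e_0}+2c\le\nu|\Phi| .
\]
\end{proposition}

\begin{proof}
All spaces below are graded by $x$. The space $\fp^+$ contains $L_{x,r}$ for $r\gg0$, and $\fp\cap L_{x,r}=0$ for $r\ll0$. An element of $\fz_r\cap\fp$ with $r<0$ has positive $\mu$-weights by \eqref{eq:weights}. It is thus both nilpotent and semisimple, hence zero. As $\fz_0=0$, this proves the first claim.

For the pairing on $L$ given by the constant term of the Killing form, $\fp^+$ is the annihilator of $\fp$. So the projection of $\fp^+$ to $\fz$ is the annihilator of $\fz\cap\fp$ in $\fz$. It contains $\fz_{>0}$ with codimension $c$. The map
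\[
\ad\psi\colon\ \fl^{e_0}\oplus\fp^+\longrightarrow\fp^+\cap\fz^\perp
\]
has degree $\nu$ and kernel $\fz\cap\fp$. Comparing dimensions in degrees $\le R$ and $\le R+\nu$, for large $R$, we get
\[
\dim\fl^{e_0}+\dim\fp^+_{\le R}-(\dim\fz_{(0,R]}-c)\ \le\ \dim\fp^+_{\le R+\nu}-(\dim\fz_{(0,R+\nu]}+c).
\]
Hence $\dim\fl^{e_0}+2c\le\dim\fz^\perp_{(R,R+\nu]}$, which equals $\nu|\Phi|$ by \eqref{eq:z}.
\end{proof}

\begin{corollary}\label{cor:skeleton}
For a rigid model we have $e_0\in\bO$ and $\fz_{>0}\subset\fp$.
\end{corollary}

\begin{proof}
The element $e$ has $\mu$-weights $\ge-1$, and $e_0$ is its part of weight $-1$. Since $\bO$ is stable under $T$ and under scaling, $e_0$ lies in its closure. So $\dim\fl^{e_0}\ge\dim\fl^e=\nu|\Phi|$, with equality only if $e_0\in\bO$. Now apply Proposition~\ref{prop:ineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Acting by $\Waff$ on the model, we may assume that $x=-\rho/h$. Then $L_{x,1/h}$ is the sum of the spaces $\g_{-\alpha}$ for $\alpha$ simple, and of $t\g_{\tilde\alpha}$ for the highest root $\tilde\alpha$. A nonzero element of $\fz_{1/h}$ is not nilpotent, so it has a nonzero component in each of these spaces. By Corollary~\ref{cor:skeleton} they all lie in $\fp$. This means that $-y\in\cA$. By Lemma~\ref{lem:local}(1) we get $-y=\eta$, and therefore $\mu=(\rho/h-\eta)/\nu$.
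\end{proof}

\subsection{Unipotent monodromy}

Let $\vartheta\in\Ad(G)$ satisfy $\vartheta^m=1$, and suppose that it normalizes a Cartan subalgebra $\fh$ with $\fh^\vartheta=0$. Let $\fh_k$ be its eigenspace in $\fh$ for $\exp(2\pi ik/m)$. Given a coweight $\lambda\in\fa$ and a representation $V$ of $\Ad(G)$, let $V_{\le j}$ be the sum of the eigenspaces of $\lambda$ with eigenvalue $\le j$. We call $\lambda$ \emph{admissible} if
\[
\Ad\exp(2\pi i\lambda/m)=\vartheta\qquad\text{and}\qquad\fh_k\subset\g_{\le k}\quad\text{for }0<k<m.
\]

\begin{lemma}\label{lem:length}
All admissible coweights have the same length.
\end{lemma}

\begin{proof}
Let $\lambda$ be admissible. It is fixed by $\vartheta$, hence orthogonal to $\fh$. So $\lambda=\sum_\beta\lambda_\beta$, where $\beta$ runs over the roots of $\fh$ and $\lambda_\beta$ lies in the root space of $\beta$.

Let $V$ be the adjoint representation, or the representation whose highest weight is the highest short root. It carries an invariant nondegenerate symmetric form. Let $\pi$ be the orthogonal projection onto the zero weight space $V^{\fh}$. We claim that
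\begin{equation}\label{eq:pi}
\pi(V_{\le j})\subset V_{\le j+m}.
\end{equation}
Take dual bases $X_i$, $X^i$ of $\fh$ consisting of eigenvectors of $\vartheta$. For each $i$ there is a $k$ with $X_i\in\g_{\le k}$ and $X^i\in\g_{\le m-k}$. For $V=\g$ we have $\pi(v)=\sum(v,X^i)X_i$. In the other case all nonzero weights of $V$ are short roots $\beta$, so $\pi=1-(\beta,\beta)^{-1}\sum X_iX^i$. Both formulas imply \eqref{eq:pi}.

Choose a basis $v_i$ of $V^{\fh}$ that consists of eigenvectors of $\vartheta$ and is adapted to the filtration $V^{\fh}\cap V_{\le j}$. Let $k_i$ be the least integer with $v_i\in V_{\le k_i}$. Then the $\lambda$-weights of $v_i$ are among $k_i,k_i-m,k_i-2m,\dots$. Let $v^i$ be the dual basis of $V^{\fh}$. The vector $v^i$ is orthogonal to $V^{\fh}\cap V_{\le k_i-1}$, so it lies in $(V^{\fh})^\perp+V_{\le-k_i}$. Applying $\pi$ and using \eqref{eq:pi}, we get $v^i\in V_{\le m-k_i}$. A vector fixed by a maximal torus has a closed orbit \cite{Luna}, so $V^{\fh}\cap V_{\le-1}=0$. It follows that $0\le k_i\le m$.

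The vector $(\lambda-k_i)(\lambda-k_i+m)v_i$ lies in $V_{\le k_i-2m}$, so it is orthogonal to $v^i$. Moreover $(\lambda v_i,v^i)=0$, because $\lambda_\beta v_i$ has $\fh$-weight $\beta$. Therefore $(\lambda^2v_i,v^i)=k_i(m-k_i)$, and
\begin{equation}\label{eq:trace}
\sum_\beta\tr\bigl(\lambda_\beta\lambda_{-\beta}\,\big|\,V^{\fh}\bigr)=\tr(\pi\lambda^2)=\sum_ik_i(m-k_i).
\end{equation}
For $0\le k\le m$, the number $k(m-k)$ depends only on $k$ modulo $m$. So the right side depends only on the eigenvalues of $\vartheta$ on $V^{\fh}$, and not on $\lambda$.

By the representation theory of $\mathfrak{sl}_2$, the term of index $\beta$ on the left is a multiple of $(\lambda_\beta,\lambda_{-\beta})$. The factor depends only on $V$ and on the length of $\beta$. It is positive if $\beta$ is a weight of $V$, and zero otherwise. So \eqref{eq:trace} for the second representation determines the sum of $(\lambda_\beta,\lambda_{-\beta})$ over the short roots, and \eqref{eq:trace} for $\g$ then determines the sum over the long roots. The sum over all roots is $(\lambda,\lambda)$.
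\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By assumption $\exp(2\pi iy)$ is central, so $\lambda=m(x-y)$ is a coweight. Put $\vartheta=\Ad\exp(2\pi ix)$, and let $\fh$ be the centralizer of $\psi(1)$. By \eqref{eq:weights}, an element of $L_{x,k/m}$ lies in $\fp$ if and only if its $\lambda$-weights are $\le k$. So $\lambda$ is admissible by Corollary~\ref{cor:skeleton}.

Let $\lambda'$ be a shortest element of $\lambda+mX_*(T)$. Comparing it with $\lambda'\pm m\alpha^\vee$, we find $|\alpha(\lambda')|\le m$ for all roots $\alpha$. For $0<k<m$, the eigenvalues of $\lambda'$ on $\g$ that are congruent to $k$ are therefore among $k$ and $k-m$. So $\lambda'$ is admissible. By Lemma~\ref{lem:length}, $\lambda$ is also a shortest element, and thus $|\alpha(y-x)|\le1$ for all $\alpha$.

Hence $y-x$ is $W$-conjugate to a point of $\cA$. The element $\exp(2\pi i(y-x))$ normalizes $\fh$ and acts on it as $\vartheta^{-1}$, which is regular of order $m$. So it is conjugate to $\exp(2\pi ix_m)$, and the point of $\cA$ is $x_m$. Thus $\mu$ is conjugate to $x_m/\nu=\lambda_m/d$.
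\end{proof}

\subsection{Arbitrary monodromy}

Let $\nabla$ be as in Theorem~\ref{thm:main}. Write its monodromy, up to conjugacy, as $\exp(-2\pi i(y+e(1)))$ with $y\in\fa$ and $e\in\bO\subset\fl$. Let $H\in\fa$ be the neutral element of an $\mathfrak{sl}_2$-triple attached to $\bO$. For any $x\in\fa$, let $W_x\subset W$ be the group generated by the reflections in the roots with $\alpha(x)\in\Z$. It is the isomorphic image of the stabilizer of $x$ in $\Waff$. For $x\in\Waff x_m$, let $\Pi_x\in\C[\fa]$ be the product of all roots $\alpha$ such that $\alpha(x)\in\nu+\Z$ and
\[
\alpha(x-y)>\nu,\qquad\text{or}\qquad\alpha(x-y)=\nu\ \text{ and }\ \alpha(H)<2.
\]
We call $x$ \emph{effective} if $\Pi_x$ does not lie in the ideal generated by the $W_x$-invariant polynomials that vanish at $0$.

\begin{theorem}\label{thm:general}
The effective points form a single orbit under the stabilizer of $y$ in $\Waff$. For any effective $x$, the cocharacter $\mu$ is conjugate to $(y-x)/\nu$.
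\end{theorem}

\begin{proof}
\emph{Step 1: the meaning of $\Pi_x$.} Put $\mu_x=(y-x)/\nu$ and $\xi=\mu_x+\varepsilon(H+2\mu_x)$, with $\varepsilon>0$ small. Let $U\subset L_{x,\nu}$ be the sum of the root spaces with $\alpha(\xi)\ge-1$. It consists of the elements of $L_{x,\nu}\cap\fp$ whose component in $\fl$ has $H$-weights $\ge2$. The weights of $L_{x,\nu}/U$ are the factors of $\Pi_x$. Let $G_x$ be the connected reductive group with Lie algebra $L_{x,0}$ and Weyl group $W_x$. Its parabolic subgroup $P$ defined by $\xi$ preserves $U$.

A regular semisimple $\psi\in L_{x,\nu}$ defines a section of the bundle with fiber $L_{x,\nu}/U$ on $G_x/P$. This section is transversal to zero. Indeed, if $\psi\in U$, an element of $L_{x,-\nu}$ that annihilates $U+[L_{x,0},\psi]$ lies in $\fz$ and has $\xi$-weights $>1$, so it vanishes. As $G_x/P$ is projective, the section has a zero if and only if the top Chern class is nonzero. On the full flag variety of $G_x$, this class is $\pm\Pi_x$ in the coinvariant algebra. So $x$ is effective if and only if $\psi$ has a $G_x$-conjugate in $U$. The component in $\fl$ of such a conjugate lies in the closure of $\bO$, and hence in $\bO$ by Proposition~\ref{prop:ineq} and \eqref{eq:rigid}.

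\emph{Step 2: models give effective points.} By Lemma~\ref{lem:model}, $\nabla$ has a model $(x,y,\Psi)$ with the given $y$. By Corollary~\ref{cor:skeleton}, $e_0\in\bO$. By the graded Jacobson--Morozov theorem, $e_0$ lies in an $\mathfrak{sl}_2$-triple whose neutral element belongs to $\fl\cap L_{x,0}$. Conjugating by the connected group with this Lie algebra, we move the neutral element into $\fa$. Acting by the stabilizer of $y$, we make it equal to $H$. Then $\psi\in U$. So a point in the orbit of $x$ under this stabilizer is effective.

\emph{Step 3: uniqueness.} Fix a regular semisimple $\psi_0\in L_{x_m,\nu}$ and an Iwahori subgroup of $P_y$ that contains $T$. Let $\mathrm{Sp}$ be the affine Springer fiber of $\psi_0$ in the affine flag variety. The grading by $x_m$ defines an action of $\Gm$ on it. Write $\mathsf H(-)$ for $\Gm$-equivariant cohomology, with the equivariant parameter set to $1$. The space $\mathsf H(\mathrm{Sp})$ carries the Springer action of $\Waff$ and an action of $\C[\fa]$ by Chern classes. By Oblomkov and Yun \cite[Thm.~8.2.3]{OY}, it has a subspace $\mathsf L\ni1$, stable under both actions, with a filtration whose associated graded space is the finite dimensional spherical module $L_\nu(\mathrm{triv})$ of the rational Cherednik algebra. On the latter, $\Waff$ acts through $W$.

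Let $\mathsf E$ be the Springer representation of $W_y$ attached to $\bO$ and the trivial local system. By \eqref{eq:rigid}, the Springer fibers of $\bO$ have dimension $\ell=(\nu|\Phi|-\rk G)/2$. By \cite{BM}, $\mathsf E$ occurs once in degree $\ell$ of $\C[\fa]$, and in no lower degree. The module $L_\nu(\mathrm{triv})$ is a graded quotient of $\C[\fa]$. It carries an action of $\mathfrak{sl}_2$ that commutes with $W$, for which degree $j$ has weight $j-\ell$ \cite{BEG}. By the symmetry of $\mathfrak{sl}_2$-weights, $\mathsf E$ occurs in no degree $>\ell$ either. Hence $\mathsf E$ has multiplicity at most one in $\mathsf L$.

Now let $x=\tilde w^{-1}x_m$ be effective. By Step 1, there is $g\in G_{x_m}\tilde w$ such that $\Ad(g^{-1})\psi_0$ lies in $\fp$ and has its component in $\fl$ in $\bO$. The point $gP_y$ of the partial affine flag variety is fixed by $\Gm$, and the fiber of $\mathrm{Sp}$ over it is a Springer fiber $\mathcal B$ of $\bO$. By the construction of the Springer action, the restriction $\mathsf L\to\mathsf H(\mathcal B)$ is $W_y$-equivariant. Its image contains all polynomials in the Chern classes. So the image contains $\mathsf E$, which is spanned by such polynomials in the top cohomology of $\mathcal B$.

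The polynomials invariant under the stabilizer of $y$ give classes pulled back from the partial affine flag variety. They commute with $W_y$, and they act on $\mathsf H(\mathcal B)$ by evaluation at $x$. So $\mathsf E$ occurs in their generalized eigenspace in $\mathsf L$ for this character. Different orbits of effective points give different characters. By the multiplicity bound, there is only one orbit.
\end{proof}

This proves part (4), and completes the proof of Theorem~\ref{thm:main}.

\section{Examples}\label{sec:ex}

We write $h^p$ for the rank of $\mathrm{gr}^p_{F_{\mathrm{irr}}}\nabla(V)$. For the existence of rigid connections with a given slope and monodromy, see \cite{JY}.

\subsection{\texorpdfstring{$D_n$}{Dn}}
Let $n\ge4$ be even and $m=n$. Reducing $\rho=(n-1,\dots,1,0)$ modulo $m$ gives
\[
\lambda_m=\bigl(\tfrac n2,\tfrac n2-1,\tfrac n2-1,\dots,1,1,0\bigr).
\]
So a rigid connection of slope $d/n$ with unipotent monodromy has, in the vector representation, the nonzero Hodge numbers
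\[
h^{j/d}=\begin{cases}2,&|j|<n/2,\\1,&|j|=n/2,\end{cases}\qquad j\in\Z .
\]

\subsection{\texorpdfstring{$F_4$}{F4}}
For $m=8$, the simple roots take the values $1,1,0,1$ on $\lambda_8$, in Bourbaki's order. Consider a rigid connection of slope $d/8$ with unipotent monodromy, for instance one of slope $5/8$ and class $\widetilde A_1$. In the representation of dimension $26$, its Hodge numbers are
\[
(h^{j/d})_{-5\le j\le5}=(1,2,2,3,3,4,3,3,2,2,1).
\]

\subsection{\texorpdfstring{$E_6$}{E6}}
In parts (2) and (3) of Theorem~\ref{thm:main}, $x$ is a point of $\Waff x_m$ closest to $y$. This fails for general monodromy. Take $\nu=1/9$ and $x=x_9$, whose Kac coordinates are $0$ at the branch node $\alpha_4$ and $1$ elsewhere. Choose $y$ with $\alpha_1(y)=-\alpha_3(y)=\varepsilon>0$, such that the other simple affine roots take positive values much larger than $\varepsilon$.

The only roots of $\fl$ are $\pm(\alpha_1+\alpha_3)$, so $\dim\fl=8=\nu|\Phi|$. For $\bO=\{0\}$ we find $\Pi_x=\alpha_3$, which is not invariant under $W_x=\{1,s_4\}$. By Step 1 of the proof of Theorem~\ref{thm:general}, there is a rigid model $(x,y,\psi)$. But the wall $\alpha_3=0$ separates $x$ from $y$, so $s_3x$ is strictly closer to $y$ than $x$ is.

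\section{The \texorpdfstring{$\cR$}{R}-modules of the Frenkel--Gross and Airy connections}\label{sec:R}

Let $N$ be a sum of nonzero root vectors for the negative simple roots, and let $E$ be a highest root vector. By a theorem of Kostant, $N+tE$ is regular semisimple. It has degree $1/h$ for $x=-\rho/h$.

\begin{corollary}
The $\cR$-module of the Frenkel--Gross connection $\dif+(N+tE)\,\dif t/t$ is the trivial bundle with connection
\[
\dif+(N+tE)\frac{\dif t}{tz}-h(N+tE)\frac{\dif z}{z^2}-\rho\frac{\dif z}z ,
\]
and its irregular Hodge filtration is the constant filtration defined by $\rho$.
\end{corollary}

\begin{proof}
The model $(-\rho/h,0,N+tE)$ is rigid, since $\dim\g^N=\rk G=|\Phi|/h$. It has $\mu=\rho$ and $B=\rho+h\tau(N+tE)$. Apply Theorem~\ref{thm:R} and the proof of Theorem~\ref{thm:main}(1).
\end{proof}

This is \cite[Conj.~6.2]{QSS}. The last term has the opposite sign there, because that paper works with the convention $[N,\rho]=-N$, whereas here $[\rho,N]=-N$.

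\begin{corollary}
Let $b$ be any element of the positive Borel subalgebra. The Airy connection $\dif+(N+tE+b)\,\dif t$ on $\Gm$ underlies a rescalable integrable pure twistor module. Its $\cR$-module is \eqref{eq:R} with $y=0$ and $\Psi=t(N+tE+b)$. Its irregular Hodge filtration is the constant filtration defined by $\rho/(h+1)$.
\end{corollary}

\begin{proof}
For $x=-\rho/h$, the term $t(N+tE)$ has degree $\nu=1+1/h$, and $tb$ has degree $\le1$. So $(x,0,\Psi)$ is a model with $e=0$. It is rigid because $\dim\g=(h+1)\rk G=\nu|\Phi|$, and it has $\mu=\rho/(h+1)$.
\end{proof}

\begin{remark}\label{rem:limits}
We do not treat non-elliptic slopes or non-isoclinic singularities. In the first case the statement itself has to change. For $\beta\in\mathbb R\setminus\frac12\Z$, the operator $(t\partial_t)^2-t(t\partial_t-\beta)$ defines, after a twist of rank one, an irreducible rigid $\mathrm{SL}_2$-connection. It has unipotent monodromy and is isoclinic of slope $1$. Its Harder--Narasimhan slopes are congruent to $\pm\beta$ modulo $\Z$, whereas its two Hodge jumps differ by $1$, by \cite[Thm.~1]{SY19}.
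\end{remark}

\end{document}
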